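\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{definition}{\textbf{Definition}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{corollary}{\textbf{Corollary}}[section]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\begin{document}
\title{A Short Proof of the Distributed Successive Refinement Theorem
for the Quadratic Gaussian CEO Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the necessary and sufficient condition of
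Chen and Berger for distributed successive refinement in the
quadratic Gaussian CEO problem. The rate region of that problem is
not assumed. Achievability follows from one application of Brouwer's
theorem to a round-robin schedule with adjustable delays. The
converse follows from one entropy inequality and one concave
maximization. The same schedule proves the general splitting theorem
of Chen and Berger, by which $2L-1$ successive Wyner-Ziv steps
suffice for $L$ encoders.
\end{abstract}

\section{Introduction}

A distributed source code is most useful when it can be assembled
from Wyner-Ziv codes \cite{WZ}, and when it can be extended as more
rate becomes available. Chen and Berger \cite{CB} settled both
matters for the quadratic Gaussian CEO problem \cite{VB} with $L$
encoders. They showed that $2L-1$ successive Wyner-Ziv steps reach
every point of the rate region. Their main theorem
\cite[Theorem 3.2]{CB} identifies the increasing sequences of rate
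tuples along which a single embedded code is optimal at every stage.
It is the distributed counterpart of the successive refinement
theorem in \cite{EC}.

The proof in \cite{CB} has three substantial parts. The first is a
splitting theorem \cite[Theorem 2.1]{CB}, whose proof is omitted with
a pointer to the rate-splitting method of Grant, Rimoldi, Urbanke and
Whiting \cite{Grant}. The second is the rate region found by Oohama
\cite{Oohama} and by Prabhakaran, Tse and Ramchandran \cite{PTR},
which is imported together with the key lemma of its converse. The
third is an appendix showing that each rate tuple has a unique
optimal test channel.

We prove the theorem without assuming any of these. The argument is
organized around one explicit function $\Phi$ of the usual noise
quantization rates $r$. Gaussian descriptions with parameter $r$
carry $\Phi(r)$ nats about the observations, and no code with
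parameter $r$ has more than $\Phi(r)$ nats of entropy per letter. The
three parts then take the following form.
\begin{itemize}
\item[(i)] A successive Wyner-Ziv scheme is a staircase path, and its
rates are the increments of $\Phi$ along the path. We let the
encoders take turns and give each one a real delay. Brouwer's theorem
selects delays that produce the required rates (Lemma~\ref{stair}).
There is no induction on the number of encoders, and only the
continuity of $\Phi$ is used.
\item[(ii)] The entropy bound is a one-paragraph computation of
Fisher information (Lemma~\ref{entropy}). The multistage outer bound
follows from it by subadditivity of entropy.
\item[(iii)] The optimal test channel is the maximizer of one concave
function (Lemma~\ref{opt}). Strict supermodularity and the reductions
to positive coordinates in \cite{CB} are not needed, and the optimal
single-stage distortion comes out as a by-product.
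\end{itemize}
Apart from textbook information theory, we use only Brouwer's
theorem, Stam's inequality \cite{Stam,DCT} and the Poisson matching
lemma of Li and Anantharam \cite{LA}. The last two are stated where
they are needed.

Several ideas come from earlier work. The plan of matching an inner
and an outer bound through a uniqueness lemma is that of \cite{CB},
as is the use of perturbation and strict concavity in that lemma.
Covering the dominant face with a continuous family of splittings and
decoding orders goes back to \cite{RU,Grant,Rimoldi}, and splitting
by a random switch to \cite{Rimoldi}. Staggered codes \cite{YPN} and
delay-dependent priority rules for queues \cite{FG} are similar in
spirit to our schedule, but we have not seen the argument of
Lemma~\ref{stair} elsewhere. The inequality in Lemma~\ref{entropy} is
that of \cite{Oohama,PTR}, and our proof is a direct scalar version
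of the Fisher information method of Ekrem and Ulukus \cite{EU}. The
max-min expression in Lemma~\ref{opt} also appears in oblivious
relaying \cite{SSSK}. Lemma~\ref{code} iterates the Wyner-Ziv code of
\cite{LA}.

Section II treats successive Wyner-Ziv coding and the splitting
theorem. Section III proves the main theorem, and Section IV
concludes. The routine coding lemma is proved in the Appendix.

Logarithms are natural, and rates are finite and measured in nats.
Boldface letters denote blocks of length $n$. We write
$\cI_K=\{1,\dots,K\}$ and $x[\cS]=\sum_{i\in\cS}x_i$. The vector
$(u_{\cS},v_{\cS^c})$ agrees with $u$ on $\cS$ and with $v$
elsewhere, and vectors are compared componentwise. We shall twice use
the fact that the minimizers of a submodular set function $g$ are
closed under union and intersection. This is immediate from
$g(\cS\cup\cT)+g(\cS\cap\cT)\le g(\cS)+g(\cT)$.

\section{Successive Wyner-Ziv Coding Scheme}

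In the CEO problem, $(X,Y_1,\dots,Y_L)$ is the generic letter of a
memoryless source. Encoder $i$ sees $\bY_i$ alone, and the decoder
estimates $\bX$ under a distortion measure $d$. We write
$Y=(Y_1,\dots,Y_L)$. In the \emph{finite case}, all alphabets are
finite and $d$ is bounded. In the \emph{quadratic Gaussian case},
$d(x,\hat x)=(x-\hat x)^2$ and $Y_i=X+N_i$, where $X,N_1,\dots,N_L$
are independent centered Gaussian variables with positive variances
$\sigma_X^2,\sigma_{N_1}^2,\dots,\sigma_{N_L}^2$.

\begin{definition}
A tuple $R\in\mathbb{R}_+^L$ is \emph{$D$-admissible} if, for every
$\epsilon>0$ and all large $n$, there is a code in which encoder $i$
sends one of at most $e^{n(R_i+\epsilon)}$ messages and the expected
distortion per letter is at most $D+\epsilon$. The least such $D$ is
denoted by $D^*(R)$.
\end{definition}

\begin{definition}
A \emph{description sequence} consists of random variables
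$V_1,\dots,V_m$ with owners $i(1),\dots,i(m)\in\cI_L$. It is required
that, given $Y_i$, the variables owned by $i$ be jointly independent
of $(X,Y)$ and of the variables owned by the other encoders. The
\emph{rate of step $k$} is
\begin{equation}\label{rho}
\rho_k=I(Y_{i(k)};V_k|V_{<k})=I(Y;V_{\le k})-I(Y;V_{<k}).
\end{equation}
\end{definition}

The two expressions in (\ref{rho}) agree because the law of $V_k$
given $(X,Y,V_{<k})$ depends only on $Y_{i(k)}$ and on the earlier
variables of the same owner. The successive Wyner-Ziv scheme conveys
$\bV_1,\dots,\bV_m$ in this order, with the blocks already decoded
serving as side information.

\begin{lemma}\label{code}
Take a description sequence, with finite alphabets in the finite
case, and with $(X,Y,V_1,\dots,V_m)$ nondegenerate jointly Gaussian
in the Gaussian case. For $j\in\cI_M$, let $\phi_j(V_{\le k_j})$ be
an estimate of $X$ with finite expected distortion $D_j$. For every
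$\delta>0$ and all large $n$, there is a deterministic successive
Wyner-Ziv code with these properties:
\begin{itemize}
\item[(i)] message $k$ is a function of $\bY_{i(k)}$ and takes at
most $\lceil e^{n(\rho_k+\delta)}\rceil$ values;
\item[(ii)] for each $j$, the first $k_j$ messages give expected
distortion at most $D_j+\delta$ per letter.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

It remains to find descriptions whose step rates add up to prescribed
totals. A \emph{staircase} is a finite path in $\mathbb{R}^K$ in
which each step strictly increases one coordinate and leaves the
others fixed. Its \emph{increment vector} for a function $F$ has as
$i$th entry the total change of $F$ over the steps in coordinate $i$.

\begin{lemma}\label{stair}
Let $u\le v$ in $\mathbb{R}^K$, and let $F$ be continuous on the box
$[u,v]$. Suppose that $x\in\mathbb{R}^K$ satisfies
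\begin{equation}\label{base}
x[\cS]\le F(v_{\cS},u_{\cS^c})-F(u),\qquad \cS\subseteq\cI_K,
\end{equation}
with equality for $\cS=\cI_K$. Then $x$ is the increment vector of a
staircase from $u$ to $v$ with at most $2K-1$ steps, at most two of
them in any one coordinate.
\end{lemma}
\begin{IEEEproof}
Put $\tau_K=0$, and choose delays
$\tau_1,\dots,\tau_{K-1}\in[-2K,2K]$. Start at $u$. In each round
$\nu=-2K,\dots,2K+1$, visit the coordinates $i=1,\dots,K$ in turn and
set coordinate $i$ to
\[
u_i+(v_i-u_i)\min\{1,\max\{0,\nu-\tau_i\}\}.
\]
Coordinate $i$ can move only in rounds with $\tau_i<\nu<\tau_i+2$.
Thus it moves at most twice, and coordinate $K$ moves at most once.
The moves form a staircase from $u$ to $v$ of the required shape. Its
increment vector $y=y(\tau)$ is continuous in $\tau$, being a fixed
finite sum of differences of values of $F$. Also
$y[\cI_K]=F(v)-F(u)=x[\cI_K]$.

Consider the self-map of $[-2K,2K]^{K-1}$ that replaces each $\tau_i$
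by the point of $[-2K,2K]$ nearest to $\tau_i+y_i(\tau)-x_i$. By
Brouwer's theorem it has a fixed point. At that point, for $i<K$,
\begin{equation}\label{sign}
y_i>x_i\ \Rightarrow\ \tau_i=2K,\qquad\quad
y_i<x_i\ \Rightarrow\ \tau_i=-2K.
\end{equation}

Suppose that $y_i\ne x_i$ for some $i<K$. The delays cut the interval
between $0$ and $\tau_i=\pm2K$ into at most $K-1$ pieces, so one
piece is longer than $2$. Let $\cS$ be the set of coordinates whose
delays lie at or below the lower end of this piece. These coordinates
finish moving before any other starts. Hence
\[
y[\cS]=F(v_{\cS},u_{\cS^c})-F(u)\ge x[\cS],
\qquad\text{and so}\qquad y[\cS^c]\le x[\cS^c].
\]
If $\tau_i=-2K$, then $\cS$ contains $i$ and has only negative
delays, so (\ref{sign}) gives $y[\cS]<x[\cS]$. If $\tau_i=2K$, then
$\cS^c$ contains $i$ and has only positive delays, so (\ref{sign})
gives $y[\cS^c]>x[\cS^c]$. Both are impossible. Therefore $y_i=x_i$
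for all $i<K$, and equality of the totals gives $y_K=x_K$.
\end{IEEEproof}

Section III needs only these two lemmas. Before turning to it, we
show that Lemma~\ref{stair} also yields the general splitting theorem
of \cite{CB}.

For each $i\in\cI_L$, let
$Z_i\to W_i\to Y_i\to(X,(Y_k,W_k,Z_k)_{k\ne i})$ be a Markov chain.
Fix disjoint sets $\cA\ne\emptyset$ and $\cB$ in $\cI_L$, and put
\[
G=(W_{\cB},Z_{\cI_L}),\qquad
g(\cS)=I(Y_{\cS};W_{\cS}|G)=I(Y_{\cA};W_{\cS}|G),
\quad\cS\subseteq\cA.
\]
The alphabets are arbitrary, provided that $g(\cA)<\infty$. The
conditional Berger-Tung region is defined by the inequalities
$R[\cS]\ge I(Y_{\cS};W_{\cS}|W_{\cA\setminus\cS},G)
=g(\cA)-g(\cA\setminus\cS)$. Its dominant face is therefore
\[
\cD=\{R\in\mathbb{R}^{\cA}:\ R[\cS]\le g(\cS)\text{ for all }
\cS\subseteq\cA,\ \ R[\cA]=g(\cA)\}.
\]
The function $g$ is submodular, since
$g(\cS\cup\{i\})-g(\cS)=I(Y_i;W_i|G)-I(W_i;W_{\cS}|G)$ for
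$i\notin\cS$, and this is nonincreasing in $\cS$.

\begin{theorem}[{\cite[Theorem 2.1]{CB}}]\label{split}
For every $R\in\cD$, there are random variables
$W'_{i,1},\dots,W'_{i,m_i}$ ($i\in\cA$) and an ordering $\sigma$ of
them, increasing in the second index for each $i$, such that
\begin{itemize}
\item[(i)] $W'_{i,m_i}=W_i$, $m_i\le2$, and
$\sum_{i\in\cA}m_i\le|\cA|+\dim\cD$;
\item[(ii)] $Z_i\to W'_{i,1}\to W'_{i,m_i}\to Y_i\to$ ($X$ and all
variables of the other encoders) is a Markov chain;
\item[(iii)]
$R_i=\sum_{j=1}^{m_i}I(Y_i;W'_{i,j}|\{W'_{i,j}\}^-_\sigma,G)$, where
$\{W'_{i,j}\}^-_\sigma$ denotes the variables preceding $W'_{i,j}$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Let $E_i$ be uniform on $(0,1)$ and independent of everything else.
For $t<1$, let $W_i(t)$ be $(Z_i,W_i)$ if $E_i\le t$, and $Z_i$
paired with an erasure symbol otherwise. Let $W_i(1)=W_i$. On
$[0,1]^{\cA}$, the function
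\[
F(t)=I\big(Y_{\cA};(W_i(t_i))_{i\in\cA}\,\big|\,G\big)
=\E\,g(\{i:E_i\le t_i\})
\]
is a polynomial that equals $g(\cS)$ at the indicator vector of
$\cS$.

Call $\cS$ tight if $R[\cS]=g(\cS)$, and take a maximal chain of
tight sets
$\emptyset=\cS_0\subsetneq\dots\subsetneq\cS_\kappa=\cA$. For $\cS$
inside the block $\cS_l\setminus\cS_{l-1}$, we have
$R[\cS]\le g(\cS_{l-1}\cup\cS)-g(\cS_{l-1})$, with equality for the
whole block. Apply Lemma~\ref{stair} to the coordinates of each block
in turn, holding earlier blocks at $1$ and later blocks at $0$. This
gives a staircase from $(0,\dots,0)$ to $(1,\dots,1)$ with increment
vector $R$ and at most $2|\cA|-\kappa$ steps, at most two per
coordinate.

Let a step that raises coordinate $i$ to $t$ reveal $W_i(t)$. This
defines the $W'_{i,j}$ and their ordering, and (ii) holds by
construction. Given $G$, an erased copy of $W_i$ adds nothing once
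$W_i$ is revealed. So the variables revealed on reaching a point $t$
carry information $F(t)$ about $Y_{\cA}$, and the chain rule gives
(iii), as in (\ref{rho}).

Finally, the tight sets are the minimizers of the submodular function
$g(\cS)-R[\cS]$. If $\cT$ is tight, then so is
$\cS_{l-1}\cup(\cT\cap\cS_l)$, and maximality of the chain forces
$\cT$ to be a union of blocks. Hence $R+z\in\cD$ for all small $z$
that sum to zero on each block. Thus $\dim\cD\ge|\cA|-\kappa$, which
gives (i).
\end{IEEEproof}

Taking $\cA=\cI_L$ and $G$ constant, and applying Lemma~\ref{code},
we obtain the following.

\begin{corollary}
In the finite case, every point on the dominant face of the
Berger-Tung region of $W_{\cI_L}$ is achieved with at most $2L-1$
successive Wyner-Ziv steps.
\end{corollary}

From now on we consider the quadratic Gaussian case. For
$r\in\mathbb{R}_+^L$, define
\begin{equation}\label{Phi}
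\ell(r)=\frac12\log\Big(1+\sum_{i=1}^L
\frac{\sigma_X^2}{\sigma_{N_i}^2}\big(1-e^{-2r_i}\big)\Big),
\qquad \Phi(r)=\ell(r)+r[\cI_L].
\end{equation}
Both functions are strictly increasing in each coordinate and
strictly concave.

Gaussian noise now replaces erasures. Let $\beta_1,\dots,\beta_L$ be
independent standard Brownian motions, independent of the source. Put
\[
W_i(s)=Y_i+\beta_i\Big(\frac{\sigma_{N_i}^2}{e^{2s}-1}\Big),
\qquad s>0,
\]
and let $W_i(0)$ be constant. For $0<s<s'$, the variable $W_i(s)$ is
$W_i(s')$ plus independent noise. Moreover $I(Y_i;W_i(s)|X)=s$ and
$\mathrm{Var}(W_i(s)|X)=\sigma_{N_i}^2/(1-e^{-2s})$. Writing
$W(r)=(W_i(r_i))_{i\in\cI_L}$, we get
\begin{equation}\label{test}
\mathrm{Var}(X|W(r))=\sigma_X^2e^{-2\ell(r)},\qquad
I(Y;W(r))=I(X;W(r))+r[\cI_L]=\Phi(r).
\end{equation}

\section{Distributed Successive Refinement}

Stages are indexed by superscripts. Throughout this section,
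$0=R^0\le R^1\le\dots\le R^M$ are tuples in $\mathbb{R}_+^L$.

\begin{definition}
The sequence $(R^j,D_j)_{j\in\cI_M}$ is \emph{feasible} if, for every
$\epsilon>0$ and all large $n$, there is a code of the following
kind. At stage $j$, encoder $i$ sends a function of $\bY_i$ with at
most $e^{n(R_i^j-R_i^{j-1}+\epsilon)}$ values. The messages of the
first $j$ stages give expected distortion at most $D_j+\epsilon$ per
letter. A \emph{distributed successive refinement scheme} along
$R^1,\dots,R^M$ exists if $(R^j,D^*(R^j))_{j\in\cI_M}$ is feasible.
\end{definition}

We begin with the inner bound.

\begin{lemma}\label{inner}
Let $r^0=0$ and $r^1,\dots,r^M\in\mathbb{R}_+^L$. Suppose that
\begin{equation}\label{cond}
(R^j-R^{j-1})[\cA]\ \ge\ \Phi(r^j)-\Phi(r^{j-1}_{\cA},r^j_{\cA^c}),
\qquad j\in\cI_M,\ \cA\subseteq\cI_L,
\end{equation}
with equality for $\cA=\cI_L$. Then
$(R^j,\sigma_X^2e^{-2\ell(r^j)})_{j\in\cI_M}$ is feasible, with at
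most $2L-1$ Wyner-Ziv steps per stage.
\end{lemma}
\begin{IEEEproof}
Subtracting (\ref{cond}) for $\cA=\cS^c$ from the equality for
$\cA=\cI_L$ gives
\[
(R^j-R^{j-1})[\cS]\le\Phi(r^j_{\cS},r^{j-1}_{\cS^c})-\Phi(r^{j-1}).
\]
The left side is nonnegative and $\Phi$ is strictly increasing, so
the case $\cS=\{i\}$ shows that $r_i^{j-1}\le r_i^j$.
Lemma~\ref{stair} now gives a staircase from $r^{j-1}$ to $r^j$ whose
increment vector for $\Phi$ is $R^j-R^{j-1}$.

Join these $M$ staircases, and let a step that raises coordinate $i$
to $s$ reveal $W_i(s)$. This is a description sequence. The variables
revealed on reaching a point $r$ consist of $W(r)$ and noisier copies
of its entries. By (\ref{rho}) and (\ref{test}), the rate of each
step is thus the change of $\Phi$ over that step. Apply
Lemma~\ref{code} with $\phi_j=\E[X|W(r^j)]$ and $\delta=\epsilon/3$.
\end{IEEEproof}

The outer bound uses two standard inequalities. The first is the
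Gaussian distortion-rate bound: if $\mathbf{G}$ has i.i.d.
$\mathcal{N}(0,\sigma^2)$ entries and $\hat{\mathbf{G}}$ is a
function of $U$, then
\begin{equation}\label{rd}
\E\|\mathbf{G}-\hat{\mathbf{G}}\|^2\ge
n\sigma^2e^{-2I(\mathbf{G};U)/n}.
\end{equation}
The second is Stam's inequality \cite{Stam,DCT}: a smooth positive
density $p$ on $\mathbb{R}^n$ with finite second moment and finite
Fisher information $J(p)=\int\|\nabla\log p\|^2p$ satisfies
\begin{equation}\label{stam}
h(p)\ge\frac n2\log\frac{2\pi en}{J(p)}.
\end{equation}

\begin{lemma}\label{entropy}
Let $C_i$ be a finite-valued function of $\bY_i$, and put
$C=(C_1,\dots,C_L)$ and $r_i=H(C_i|\bX)/n$. Then $H(C)\le n\Phi(r)$.
\end{lemma}
\begin{IEEEproof}
The $C_i$ are independent given $\bX$, so
\begin{equation}\label{decomp}
H(C)=I(\bX;C)+n\,r[\cI_L].
\end{equation}
We must show that $I(\bX;C)\le n\ell(r)$. Discard values of $C_i$
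that have probability zero. Then $\Pr(C_i=c_i|\bX=\mathbf{x})$ is the
integral of the $\mathcal{N}(\mathbf{x},\sigma_{N_i}^2I)$ density
over a fixed set of positive measure. It is smooth and positive in
$\mathbf{x}$, and differentiation under the integral shows that its
logarithm has gradient
$\E[\bN_i|\bX=\mathbf{x},C_i=c_i]/\sigma_{N_i}^2$. By Bayes' rule,
the density $p_C$ of $\bX$ given $C$ satisfies
\[
\nabla\log p_C(\bX)=-\frac{\bX}{\sigma_X^2}
+\sum_{i=1}^L\frac{\hat{\bN}_i}{\sigma_{N_i}^2},
\qquad \hat{\bN}_i=\E[\bN_i|\bX,C_i].
\]
Given $\bX$, the $\hat{\bN}_i$ are independent with mean zero, so the
$L+1$ terms are orthogonal. Since
$I(\bN_i;\bX,C_i)=H(C_i|\bX)=nr_i$, the bound (\ref{rd}) gives
\[
\E\|\hat{\bN}_i\|^2=n\sigma_{N_i}^2-\E\|\bN_i-\hat{\bN}_i\|^2
\le n\sigma_{N_i}^2(1-e^{-2r_i}).
\]
Hence $\E J(p_C)\le ne^{2\ell(r)}/\sigma_X^2$. By (\ref{stam}) and
Jensen's inequality,
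$h(\bX|C)\ge\frac n2\log(2\pi e\sigma_X^2)-n\ell(r)=h(\bX)-n\ell(r)$.
\end{IEEEproof}

\begin{lemma}\label{outer}
If $(R^j,D_j)_{j\in\cI_M}$ is feasible, then there are $\tilde r^0=0$
and $\tilde r^1,\dots,\tilde r^M\in\mathbb{R}_+^L$ such that, for all
$0\le k<j\le M$ and all $\cA\subseteq\cI_L$, including the empty set,
\begin{equation}\label{out}
\frac12\log\frac{\sigma_X^2}{D_j}+\tilde r^j[\cI_L]\ \le\
\Phi(\tilde r^k_{\cA},\tilde r^j_{\cA^c})+(R^j-R^k)[\cA].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Take a code for a given $\epsilon$. Let $C_i^j$ consist of the first
$j$ messages of encoder $i$, and put $\tilde r_i^j=H(C_i^j|\bX)/n$.
The tuple $C^j$ is determined by $(C^k_{\cA},C^j_{\cA^c})$ together
with the messages that the encoders in $\cA$ send at stages
$k+1,\dots,j$. Using (\ref{rd}) and (\ref{decomp}) on the left, and
Lemma~\ref{entropy} for $(C^k_{\cA},C^j_{\cA^c})$ on the right, we
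get
\[
\frac12\log\frac{\sigma_X^2}{D_j+\epsilon}+\tilde r^j[\cI_L]
\le\frac1nH(C^j)
\le\Phi(\tilde r^k_{\cA},\tilde r^j_{\cA^c})+(R^j-R^k)[\cA]
+LM\epsilon.
\]
Since $0\le\tilde r_i^j\le R_i^M+M\epsilon$, we can let
$\epsilon\to0$ along a sequence on which all the $\tilde r^j$
converge.
\end{IEEEproof}

For $R,r\in\mathbb{R}_+^L$, define
\[
\gamma(\cA)=R[\cA]-r[\cA]+\ell(0_{\cA},r_{\cA^c}),\qquad
\Gamma_R(r)=\min_{\cA\subseteq\cI_L}\gamma(\cA).
\]
In this notation, the inequalities (\ref{out}) with $k=0$ say that
\begin{equation}\label{kzero}
\frac12\log\frac{\sigma_X^2}{D_j}\le\Gamma_{R^j}(\tilde r^j).
\end{equation}

\begin{lemma}\label{opt}
For each $R\in\mathbb{R}_+^L$, the function $\Gamma_R$ has a unique
maximizer $r^*=r^*(R)$ on $\mathbb{R}_+^L$, and
\begin{equation}\label{star}
\Gamma_R(r^*)=\ell(r^*)=\frac12\log\frac{\sigma_X^2}{D^*(R)},
\qquad R[\cI_L]=\Phi(r^*).
\end{equation}
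\end{lemma}
\begin{IEEEproof}
The function $\Gamma_R$ is continuous and concave, and it is at most
$R[\cI_L]-r[\cI_L]$. So it has a maximizer $r$. Call $\cA$ active if
$\gamma(\cA)=\Gamma_R(r)$. Up to modular terms, $\gamma(\cA)$ is a
concave function of a sum of nonnegative weights over $\cA^c$. Hence
$\gamma$ is submodular, and the union and the intersection of all
active sets are active.

Note that $\gamma(\cA)$ is strictly increasing in $r_i$ if
$i\notin\cA$, and strictly decreasing in $r_i$ if $i\in\cA$. If some
$i$ were in no active set, a small increase of $r_i$ would raise
$\Gamma_R$. So the union is $\cI_L$, and $\cI_L$ is active. If some
$i$ with $r_i>0$ were in every active set, a small decrease of $r_i$
would raise $\Gamma_R$. So $r$ vanishes on the intersection $\cA_0$.
Then $\gamma(\cA_0)=R[\cA_0]+\ell(r)\ge\gamma(\emptyset)$, and
$\emptyset$ is active too. Thus every maximizer satisfies
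\[
\Gamma_R(r)=\ell(r)=R[\cI_L]-r[\cI_L].
\]
In particular, the strictly concave function $\ell$ is constant on
the convex set of maximizers, which must be a single point $r^*$.

It remains to identify $D^*(R)$. The inequalities
$\gamma(\cA)\ge\ell(r^*)$ are exactly (\ref{cond}) with $M=1$,
$R^1=R$ and $r^1=r^*$, and equality holds for $\cA=\cI_L$. By
Lemma~\ref{inner}, $D^*(R)\le\sigma_X^2e^{-2\ell(r^*)}$. The reverse
inequality follows from (\ref{kzero}) with $M=1$.
\end{IEEEproof}

Remark: By Lemma~\ref{opt}, $r^*(R)$ is the only $r$ with
$\gamma(\cA)\ge\frac12\log(\sigma_X^2/D^*(R))$ for all $\cA$. Written
out for $\cA=\emptyset$ and for $\cA\ne\emptyset$, these are the two
constraints that define $r^*$ in \cite[Lemma 3.5]{CB}. The two
definitions therefore agree.

The main theorem now follows by comparing the two bounds.

\begin{theorem}[{\cite[Theorem 3.2]{CB}}]\label{main}
Let $r^0=0$ and $r^j=r^*(R^j)$. A distributed successive refinement
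scheme along $R^1\le\dots\le R^M$ exists if and only if, for every
$j\in\cI_M$ and every nonempty $\cA\subseteq\cI_L$,
\begin{align}
\sum_{i\in\cA}(R_i^j-R_i^{j-1})\ \ge\ &\frac12\log\frac1{D^*(R^j)}
+\sum_{i\in\cA}(r_i^j-r_i^{j-1})\nonumber\\
&-\frac12\log\Big(\frac1{\sigma_X^2}
+\sum_{i\in\cA}\frac{1-e^{-2r_i^{j-1}}}{\sigma_{N_i}^2}
+\sum_{i\notin\cA}\frac{1-e^{-2r_i^{j}}}{\sigma_{N_i}^2}\Big).
\label{final}
\end{align}
\end{theorem}
\begin{IEEEproof}
By (\ref{Phi}) and (\ref{star}), the right side of (\ref{final})
equals $\Phi(r^j)-\Phi(r^{j-1}_{\cA},r^j_{\cA^c})$. So (\ref{final})
is the same as (\ref{cond}), which is trivial for $\cA=\emptyset$.

Suppose that (\ref{cond}) holds. It holds with equality for
$\cA=\cI_L$, because $R^j[\cI_L]=\Phi(r^j)$ for every $j$.
Lemma~\ref{inner} gives a scheme with distortions
$\sigma_X^2e^{-2\ell(r^j)}=D^*(R^j)$.

Conversely, suppose that a scheme exists, and apply Lemma~\ref{outer}
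with $D_j=D^*(R^j)$. By (\ref{kzero}) and (\ref{star}), $\tilde r^j$
maximizes $\Gamma_{R^j}$, so $\tilde r^j=r^j$. The left side of
(\ref{out}) is then $\Phi(r^j)$, and the case $k=j-1$ is
(\ref{cond}).
\end{IEEEproof}

Remark: The inner bound in \cite[Lemma 3.1]{CB} assumes that
$r^{j-1}\le r^j$, a hypothesis that does not appear in the theorem.
The proof of Lemma~\ref{inner} shows that it follows from
(\ref{final}).

Since Lemma~\ref{inner} also counts the steps, the proofs of
Lemma~\ref{opt} and Theorem~\ref{main} give the other principal
conclusion of \cite{CB}.

\begin{corollary}
In the quadratic Gaussian CEO problem, every $D$-admissible tuple is
achieved with at most $2L-1$ successive Wyner-Ziv steps. Whenever an
$M$-stage distributed successive refinement scheme exists, there is
one with at most $2L-1$ such steps in each stage.
\end{corollary}

\section{Conclusion}

Both directions of the refinement theorem are statements about the
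function $\Phi$. Its increments along a staircase are achievable
rates, and its value at a mixture of two stages bounds the entropy of
the corresponding messages. Uniqueness of the optimal test channel
makes the two bounds meet. The staircase lemma uses nothing but
continuity, so one argument covers both Gaussian and general
splitting. It establishes the existence of suitable delays, and we
have not addressed how to compute them efficiently.

\appendix[Proof of Lemma \ref{code}]

We use the Poisson matching lemma \cite[Definition 1 and Lemma 1]{LA}
in the following form. Let $\mu$ be a $\sigma$-finite measure on a
Polish space $\mathcal{U}$, and let $(U_s,T_s)_{s\ge1}$ be a Poisson
process on $\mathcal{U}\times\mathbb{R}_+$ with intensity
$\mu\times$Lebesgue. For a probability density $P$ with respect to
$\mu$, let $\tilde U_P$ be the $U_s$ that minimizes $T_s/P(U_s)$.
Then $\tilde U_P$ has density $P$. For any other density $Q$, almost
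surely,
\begin{equation}\label{pml}
\Pr(\tilde U_Q\ne\tilde U_P\,|\,\tilde U_P)\le
\min\{1,\,P(\tilde U_P)/Q(\tilde U_P)\}.
\end{equation}

For step $k$, put $K=\lceil e^{n(\rho_k+\delta)}\rceil$ and take a
new independent Poisson process over $\mathcal{V}_k^n\times\cI_K$,
where $\mathcal{V}_k$ is the alphabet of $V_k$. We use counting
measure on finite sets and Lebesgue measure on $\mathbb{R}^n$. Under
the i.i.d. law, let $p$ be the conditional density of $\bV_k$ given
$(\bX,\bY,\bV_{<k})$, and $q$ its conditional density given
$\bV_{<k}$.

Encoder $i(k)$ can evaluate $p$, which depends only on its own
observation and its own earlier blocks. It selects
$(\bV_k,B)=\tilde U_P$ with $P(\mathbf{v},b)=p(\mathbf{v})/K$, and
sends $B$. On receiving $B=b$, the decoder selects $\tilde U_{Q_b}$
with $Q_b(\mathbf{v},b')=q(\mathbf{v})1\{b'=b\}$, evaluating $q$ at
its earlier estimates.

By induction, $(\bX,\bY,\bV_{\le k})$ has exactly the i.i.d. law.
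Condition on $(\bX,\bY,\bV_{<k})$, which is independent of the new
process, and apply (\ref{pml}) to $P$ and $Q_b$ on each event
$\{B=b\}$. The probability that the first decoding error occurs at
step $k$ is then at most
\[
\E\min\Big\{1,\frac{p(\bV_k)}{K\,q(\bV_k)}\Big\}.
\]
This tends to zero, because $\log(p(\bV_k)/q(\bV_k))$ is a sum of $n$
i.i.d. terms with mean $\rho_k$.

In the Gaussian case we may assume that each $\phi_j$ is bounded,
since truncation changes $D_j$ by as little as we wish. Apply
$\phi_j$ letter by letter to the decoded blocks, and let $\Delta_j$
be the resulting distortion per letter. By the law of large numbers
and the vanishing error probability, $\Delta_j\to D_j$ in
probability. The $\Delta_j$ are uniformly integrable, being bounded
in the finite case and at most $2\|\bX\|^2/n$ plus a constant in the
Gaussian case. Hence $\sum_j\E|\Delta_j-D_j|\to0$. For each large
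$n$, fix a realization of the Poisson processes under which the
conditional expectation of $\sum_j|\Delta_j-D_j|$ is at most
$\delta/2$. The resulting deterministic code satisfies (i) and (ii).

\end{document}
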